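\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\calL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\mathbf k}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Virtual Linearity with Bounded Errors]{Virtual Linearity with Bounded Errors\\ for KPP Equations in Heterogeneous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider KPP reaction-advection-diffusion equations in any dimension, in media that are time-independent or time-periodic and have no spatial structure. We prove that each solution is comparable, uniformly in space, time, and the initial datum, to the solution of the linearized equation truncated at $1$ after each period. The position of a KPP front therefore depends on the reaction only through its linearization at $u=0$, up to a bounded time shift. The result requires a Dini condition on the reaction, which we show to be sharp. We also show that it fails in general time-dependent media.
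\end{abstract}

\maketitle

\section{Introduction and Main Results}

The invasion of a heterogeneous habitat by a species with normalized density $0\le u\le1$ is commonly described by the equation
\begin{equation}\label{pde}
u_t=\calL u+f(t,x,u)
\end{equation}
on $\R^+\times\R^d$, where
\[
\calL u:=\sum_{i,j=1}^d A_{ij}(t,x)u_{x_ix_j}+\sum_{i=1}^d b_i(t,x)u_{x_i}.
\]
We assume that the symmetric matrix $A$ is bounded and uniformly continuous, that $A\ge\lambda I$ for some $\lambda>0$, and that $b$ is bounded and measurable. Initial data $u_0:\R^d\to[0,1]$ are measurable, and solutions are strong for $t>0$. The reaction belongs to the class that goes back to \cite{Fisher,KPP}.

\begin{definition}
A measurable $f:\R^+\times\R^d\times[0,1]\to\R$, uniformly Lipschitz in $u$ and vanishing at $u=0,1$, is a {\it KPP reaction} if the following hold. The derivative $a:=f_u(\cdot,\cdot,0)$ exists and $\inf a>0$. For each $u\in(0,1)$ we have $\inf_{t,x}f(t,x,u)>0$ and $f(\cdot,\cdot,u)\le au$. Finally, the non-decreasing function
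\[
\psi_f(u):=\sup\left\{a(t,x)-\frac{f(t,x,v)}v \,:\, (t,x)\in\R^+\times\R^d,\ v\in(0,u]\right\}
\]
tends to $0$ as $u\to0$.
\end{definition}

We write $U(t,s)$ for the solution operator, from time $s$ to time $t$, of the linearized equation
\begin{equation}\label{lin}
v_t=\calL v+a(t,x)v.
\end{equation}

\subsection{Virtual Linearity with Bounded Errors}

KPP fronts are pulled by their leading edges, so one expects their motion to be determined by \eqref{lin}. For general media this was proved by Zlato\v s \cite{Zla}, who called the phenomenon virtual linearity. He showed that if $\|b\|_{L^\infty}^2<4\lambda\inf a$, then solutions for two KPP reactions with the same $a$ agree up to $o(t)$ time shifts and $o(1)$ errors.

That result says nothing about the finer behavior of fronts, starting with Bramson's logarithmic delay. Here independence of $f$ has been established in special media, by computing the position of the front and observing that the answer involves only $a$. This was done up to $O(1)$ in homogeneous media \cite{Bra,Gar} and in periodic media \cite{HNRR,Sha}. In one-dimensional mixing random media satisfying a velocity condition, the front is known to lie within $O(\ln t)$ of that of \eqref{lin} \cite{DS}. A different route, under a spectral restriction on the medium, traps certain entire solutions between functions of solutions to \eqref{lin} \cite{ZlaFronts}.

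In a general medium there is no formula to compute. The solution of \eqref{lin} may spread at the wrong speed \cite{Zla}, transition fronts need not exist \cite{NRRZ}, and in slowly varying media the logarithmic delay can be replaced by one of order $t^{1/3}$ \cite{FZ,MZ,NRR}. We show that, whatever the corrections are, they are determined by \eqref{lin} up to a bounded error. To our knowledge this is the first such result for general spatially heterogeneous media, even when $d=1$.

We need two hypotheses. The first is that $0$ is locally unstable: there is $T_*>0$ such that
\begin{equation}\tag{H}\label{H}
U(t+T_*,t)\chi_B\ge2\chi_B\qquad\text{for each $t\ge0$ and each ball $B\subseteq\R^d$ of radius $1$.}
\end{equation}
This always holds when $\|b\|_{L^\infty}^2<4\lambda\inf a$ (see Remark 1 below). The second is the Dini condition
\begin{equation}\tag{D}\label{D}
\int_0^1\psi_f(u)\,(\ln u)^2\,\frac{du}u<\infty,
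\end{equation}
which holds, for instance, when $f$ is uniformly $C^{1,\alpha}$ in $u$ near $0$.

Given $u_0$, define the {\it truncated linear solution} $\bar u$ by $\bar u(0,\cdot):=u_0$ and
\begin{equation}\label{ubar}
\bar u(t,\cdot):=\min\{U(t,n)\bar u(n,\cdot),\,1\}\qquad\text{for } t\in(n,n+1],\quad n=0,1,2,\dots
\end{equation}
It depends on $f$ only through $a$.

\begin{theorem}\label{T.main}
Let $f$ be a KPP reaction satisfying \eqref{D}. Assume that $A,b,a$ are $1$-periodic in $t$ (for instance, independent of $t$) and that \eqref{H} holds. Then there is $C\ge1$ such that for each $u_0$, the solution $u$ of \eqref{pde} with $u(0,\cdot)=u_0$ satisfies
\begin{equation}\label{main}
C^{-1}\,\bar u(t,x)\le u(t,x)\le\bar u(t,x)\qquad\text{for all }(t,x)\in\R^+\times\R^d.
\end{equation}
The constant depends only on $d,\lambda,T_*,\psi_f$ and on bounds for $A,b,a$.
\end{theorem}

For $\theta\in(0,1)$, let $T_\theta[u](x):=\inf\{t\ge1: u(t,x)\ge\theta\}$ be the arrival time of the front at $x$.

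\begin{corollary}\label{C.main}
In the setting of Theorem \ref{T.main}, let $f'$ be another KPP reaction satisfying \eqref{D}, with $f'_u(\cdot,\cdot,0)=a$. Let $u'$ solve \eqref{pde} with reaction $f'$ and the same datum $u_0$. Then $C^{-1}u'\le u\le Cu'$, and for each $\eps>0$ there is $\tau_\eps$ such that
\begin{equation}\label{shift}
u'(t-\tau_\eps,x)-\eps\le u(t,x)\le u'(t+\tau_\eps,x)+\eps\qquad\text{on }[\tau_\eps+1,\infty)\times\R^d.
\end{equation}
Moreover, for each $\theta\in(0,1)$ the arrival times $T_\theta[u]$, $T_\theta[u']$, and $T_{1/2}[\bar u]$ differ by at most a constant $C_\theta$. None of these constants depends on $u_0$.
\end{corollary}

{\it Remarks.}
1. Suppose that $\|b\|_{L^\infty}^2<4\lambda\inf a$. It is shown in \cite[Section 2]{Zla} that solutions for the reaction $(\inf a)\min\{u,1-u\}$ satisfy $u(t+s,x)\ge\min\{e^{\kappa s}u(t,x),1-\phi(s)\}$ once they have existed for a unit time, where $\kappa>0$ and $\phi(s)\to0$ as $s\to\infty$. The solution starting from $\frac14\chi_B$ thus exceeds $\frac12$ on $B$ after a fixed time. It lies below the solution of \eqref{lin} with the same datum, so \eqref{H} holds.
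\smallskip

2. No periodicity, ergodicity, or mixing in $x$ is assumed, and the non-linear part of $f$ may depend on $t$ arbitrarily. So in a time-independent medium satisfying \eqref{H}, any asymptotic or fluctuation result for arrival times that is insensitive to bounded errors passes from one reaction satisfying \eqref{D} to all others with the same linearization.
\smallskip

3. Each subsolution $0\le v\le1$ of \eqref{lin} with $v(0,\cdot)\le u_0$ lies below $\bar u$. Hence $u$ is within a constant factor of the largest such subsolution, which solves an obstacle problem. On the scale of large deviations, where errors are of size $e^{o(t)}$, the role of this obstacle problem goes back to Freidlin \cite{Fre} and Evans and Souganidis \cite{ES}. Its homogeneous one-dimensional version was studied in \cite{BBP}.
\smallskip

4. Since $\bar u$ is monotone and subadditive in $u_0$, we also obtain a form of the superposition principle from \cite{Zla} without time shifts. If $u_n'$ are the solutions for $f'$ whose data are the restrictions of $u_0$ to the unit lattice cubes, then $C^{-1}\sup_nu_n'\le u\le C\sum_nu_n'$.
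\smallskip

5. Consider a diffusion with a time-independent generator $\calL$ that branches at a rate $r(x)$, bounded above and away from $0$, into $\xi\ge1$ particles, where $\Prob(\xi>1)>0$. The probability that some particle lies in a set $G$ at time $t$ solves \eqref{pde} with $u_0=\chi_G$ and $f=r(x)(1-u-\E(1-u)^\xi)$. Here $\psi_f(u)\le\|r\|_{L^\infty}\E[\xi\min\{\xi u,1\}]$, so \eqref{D} holds if $\E[\xi(\ln\xi)^3]<\infty$. At integer times, $\bar u$ is the best first moment bound obtainable by stopping particles at a space-time barrier. Theorem \ref{T.main} says that this bound is sharp up to a constant in every environment satisfying \eqref{H}.

\subsection{Sharpness of the Hypotheses}

In a homogeneous medium, the model reactions with $\psi_f(u)\sim|\ln u|^{-p}$ produce Bramson's delay for localized data whenever $p>2$ \cite{BH}. Condition \eqref{D} requires $p>3$. This stronger condition is exactly the right one for general media.

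\begin{theorem}\label{T.dini}
Let $d=1$ and $\calL=\partial_{xx}$. Let $g=g(u)$ be any KPP reaction with $g'(0)=1$ and $g(u)/u$ non-increasing that violates \eqref{D}. Then there are a smooth $a:\R\to(0,4]$ with $\inf a>0$ and a datum $u_0$ such that the solutions $u$ and $u'$ for the reactions $a(x)g(u)$ and $a(x)\min\{u,1-u\}$ satisfy
\[
\sup_{x\in\R}\left(T_{1/2}[u](x)-T_{1/2}[u'](x)\right)=\infty.
\]
\end{theorem}

Periodicity in time cannot be dropped either, even for the logistic reaction. Our example uses a moving favorable patch; see \cite{GGM,LW} for fronts in moving environments.

\begin{theorem}\label{T.time}
Let $d=1$, $\calL=\partial_{xx}$, and $a(t,x):=1+\frac98\sech^2\left(\frac34(x-\frac52t)\right)$. There are $u_0$ and $c>0$ such that the solutions $u$ and $u'$ for the reactions $au(1-u)$ and $a\min\{u,1-u\}$ satisfy
\[
T_{1/2}[u](x)-T_{1/2}[u'](x)\ge c\ln x\qquad\text{for all large $x$.}
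\]
\end{theorem}

A logarithmic shift is the worst possible under \eqref{H} when $\psi_f(u)\le Cu^\alpha$. Indeed, as in \cite{Zla}, the function $se^{-\psi_f(s)t}u'$ is a subsolution to \eqref{pde} for each $s\in(0,1]$. One can then take $s=t^{-1/\alpha}$ and use Lemma \ref{L.growth} below.

\subsection{Idea of the Proof}

Ahead of the front, we compare $u$ with a linear solution $w$ that has the same boundary values. The ratio $u/w$ is an average over paths running backward in time, and a path loses a fraction of about $\psi_f(u)$ of its weight per unit time. So we need to know how long a path remains in the set where $u\ge e^{-k}$ before it reaches the front. We prove that the expected time is $O(k^3)$ in every admissible medium, and this is the origin of \eqref{D}.

Since the front has an unknown shape, the proof uses only the symmetry under time translations. We advance and retard a path by $k$ time units, spreading the change over $O(k^2)$ steps. If the path was close to the front, then its advanced copy crosses it. The total weight of such crossings is controlled by the logarithm of the martingale $w(n-k,x)/w(n,x)$, whose relevant range has length $O(k)$. The use of two opposite deformations is borrowed from Pfister's proof \cite{Pfi} of the Mermin--Wagner theorem. The decomposition of the kernel that makes such deformations possible is in the spirit of Nummelin's splitting \cite{Num}.

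\section{Basic Estimates}

In this section and the next, $c,C>0$ depend only on the quantities listed in Theorem \ref{T.main}, unless indicated otherwise. We write $\psi:=\psi_f$ and $\|a\|:=\|a\|_{L^\infty}$. We assume that $u>0$ for $t>0$, because otherwise both $u$ and $\bar u$ vanish for $t>0$.

We use the following standard facts (see \cite[Chapter 7]{Lie}). The operator $U(t,s)$ has a non-negative kernel $U(t,s;x,dy)$ of total mass between $1$ and $e^{\|a\|(t-s)}$. Duhamel's formula and the comparison principle give
\begin{equation}\label{duh}
\begin{gathered}
U(t,s)u(s,\cdot)-u(t,\cdot)=\int_s^tU(t,r)\,[au-f(\cdot,\cdot,u)](r,\cdot)\,dr\ge0,\\
U(t,s)u(s,\cdot)\le e^{\|a\|(t-s)}u(t,\cdot).
\end{gathered}
\end{equation}
Comparison with the supersolutions $e^{C(1+\mu^2)t\pm\mu x_i}$ gives
\begin{equation}\label{tail}
U(t,s;x,\R^d\setminus B_r(x))\le C\exp\left(C(t-s)-\frac{r^2}{C(t-s)}\right).
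\end{equation}
Finally, let $v\ge0$ solve $v_t=\calL v+Vv$ on $\R^+\times\R^d$ with $0\le V\le\|a\|$; one example is $v=u$. Applying the Krylov--Safonov Harnack inequality \cite{KS} along a chain of cylinders gives
\begin{equation}\label{harn}
v(s,y)\le\exp\left(C(t-s)+C\frac{|x-y|^2}{t-s}\right)v(t,x)\qquad\text{for $s\ge1$ and $t\ge s+1$.}
\end{equation}

Our first lemma is a form of the hair-trigger effect. It uses \eqref{H} but neither periodicity nor \eqref{D}.

\begin{lemma}\label{L.growth}
There are $\theta_0\in(0,1)$ and $\kappa>0$ such that
\begin{equation}\label{grow}
u(t+s,x)\ge\theta_0\min\{e^{\kappa s}u(t,x),1\}\qquad\text{for all } t,s\ge1.
\end{equation}
Moreover, for any $\delta,\eps>0$ there is $s_0$ (depending also on $\delta,\eps,f$) such that $t\ge1$ and $u(t,x)\ge\delta$ imply $u(t+s,x)\ge1-\eps$ for all $s\ge s_0$.
\end{lemma}

\begin{proof}
Pick $\delta_0>0$ so that $\delta_1:=\delta_0e^{\|a\|T_*}\le1$ and $e^{-\psi(\delta_1)T_*}\ge\frac34$. Suppose that $u(t,\cdot)\ge\delta\chi_B$ for a unit ball $B$ and some $\delta\le\delta_0$. Then $\delta e^{-\psi(\delta_1)(r-t)}U(r,t)\chi_B$ is a subsolution to \eqref{pde} for $r\in[t,t+T_*]$, so \eqref{H} yields $u(t+T_*,\cdot)\ge\frac32\delta\chi_B$. Since $u(t+1,\cdot)\ge cu(t,x)\chi_{B_1(x)}$ by \eqref{harn}, we obtain
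\[
u(t+1+mT_*,x)\ge\min\{c(\tfrac32)^mu(t,x),\delta_0\}\qquad\text{for } m=0,1,\dots
\]
One more application of \eqref{harn} proves \eqref{grow}.

For the second claim, let $f_0(v):=\inf_{t,x}f(t,x,v)$, which is Lipschitz and positive on $(0,1)$. Pick $s_1$ so that the solution of $y'=f_0(y)$ with $y(0)=\theta_0$ has $y(s_1)\ge1-\frac\eps2$. By \eqref{tail}, there is $R$ such that any solution of \eqref{pde} that is at least $\theta_0$ on $B_R(x)$ at some time is at least $1-\eps$ at $x$ after a further time $s_1$. By \eqref{harn} and \eqref{grow}, we have $u(t+s,\cdot)\ge\theta_0$ on $B_R(x)$ for all $s$ larger than a constant depending on $R$ and $\delta$.
\end{proof}

We now adopt the hypotheses of Theorem \ref{T.main}. Pick an integer $T$ with $\theta_0e^{\kappa T}\ge e$ and take $T$ as the new unit of time. The coefficients remain $1$-periodic, the estimates \eqref{duh}--\eqref{harn} persist with other constants, and \eqref{grow} yields
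\begin{equation}\label{grow2}
u(n+j,x)\ge\min\{e^ju(n,x),\theta_0\}\qquad\text{for all } n,j\in\N.
\end{equation}
Let $P:=U(1,0)$, so that $U(n,n-j)=P^j$ by periodicity. For a function $v$ of $z=(n,x)\in\Z\times\R^d$, let
\[
Kv(n,x):=\frac12\sum_{j=2}^3\int_{\R^d}P^j(x,dy)\,v(n-j,y).
\]
Solutions of \eqref{lin} satisfy $Kv=v$, and $K$ commutes with integer time shifts. The next lemma shows that $u$ nearly satisfies the same identity where it is small.

\begin{lemma}\label{L.step}
There are an integer $N\ge5$ and a non-decreasing $\Psi:(0,1]\to\R^+$ such that
\begin{equation}\label{step}
u\le Ku\le e^{\Psi(u)}u\qquad\text{at all $(n,x)$ with $n\ge N$,}
\end{equation}
and such that $S(\theta):=\sum_{j\ge0}8^j\Psi(\min\{\theta,e^{1-2^j}\})$ is finite for $\theta\in(0,1]$ and tends to $0$ as $\theta\to0$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{duh}. Let $\delta:=u(n,x)$ and $r:=(\Lambda\ln\frac1\delta)^{1/2}$. By \eqref{tail}, we can fix the constant $\Lambda$ so large that
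\[
U(n,s;x,\R^d\setminus B_r(x))\le C\delta^2\qquad\text{for } s\in[n-3,n).
\]
By \eqref{harn}, we can then fix an integer $T_1\ge4$ so large that $u(n-T_1,\cdot)\le C\delta^{1/2}$ on $B_{2r}(x)$ whenever $n\ge N:=T_1+1$. Using $u\le1$, \eqref{duh}, and \eqref{tail}, we find a constant $\beta>0$ such that
\[
u(s,y)\le C\delta^{1/2}+Ce^{-r^2/(CT_1)}\le C\delta^\beta\qquad\text{for } (s,y)\in[n-3,n]\times B_r(x).
\]
Since $au-f\le\psi(u)u$, splitting the spatial integral in \eqref{duh} at $|y-x|=r$ yields
\[
Ku(n,x)-\delta\le C\psi(\min\{C\delta^\beta,1\})\,\delta+C\delta^2=:\Psi(\delta)\,\delta.
\]
Condition \eqref{D} says that $\int_0^\infty\psi(e^{-k})k^2dk<\infty$. As $\psi$ is monotone, this gives $S(1)<\infty$, and $S(\theta)\to0$ follows by dominated convergence.
\end{proof}

We will use $S$ as follows. Consider a random finite sequence of points $z_i$ with $u(z_i)\le\theta$. Grouping them according to the value of $j\ge0$ for which $e^{1-2^{j+1}}<u(z_i)\le e^{1-2^j}$ shows that
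\begin{equation}\label{sum}
\E\,\#\{i:u(z_i)\ge e^{-k}\}\le C_0k^3\ \ \text{for all }k\in\N\quad\Longrightarrow\quad\E\sum_i\Psi(u(z_i))\le8C_0S(\theta).
\end{equation}

We also need a backward Harnack inequality.

\begin{lemma}\label{L.back}
There is $B\in\N$ such that $u(n-1,x)\ge e^{-B}u(n,x)$ whenever $n\ge B(1+|\ln u(n,x)|)$.
\end{lemma}

\begin{proof}
Let $R(n,x):=u(n-1,x)/u(n,x)$. Consider the Markov chain $(Z_i)$ defined by $\E_z\,h(Z_1)=K(hu)(z)/Ku(z)$ for $z=(n,x)$ with $n>N$. Call such a point $z$ {\it bad} if $R(z)<\eta$, where $\eta\in(0,1)$ is a constant to be chosen. Let $\tau$ be the first $i$ for which $Z_i$ is not bad or has time coordinate at most $N$.

If $z$ is bad, then $u(n-1,x)\le u(z)$, and \eqref{step} gives
\begin{equation}\label{Rsub}
\E_zR(Z_1)=\frac{Ku(n-1,x)}{Ku(n,x)}\le e^{\Psi(u(z))}R(z).
\end{equation}
Moreover, \eqref{harn} shows that $u(n-j,y)\le C_r\eta\,u(z)$ for $j=2,3$ and $|y-x|\le r$. On $|y-x|>r$ we use the Cauchy--Schwarz inequality and \eqref{tail}. This yields
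\[
K(\sqrt u)(z)\le C\sqrt{C_r\eta\,u(z)}+\eps_r\sqrt{Ku(z)},
\]
where $\eps_r\to0$ as $r\to\infty$. Fix $r$ large and then $\eta$ small. Since $u\le Ku$, we obtain
\[
\E_z\,u(Z_1)^{-1/2}\le e^{-1}u(z)^{-1/2}\qquad\text{for all bad } z.
\]
As $u\le1$, it follows that
\begin{equation}\label{tau}
\Prob_z(\tau\ge i)\le e^{-i}u(z)^{-1/2},
\end{equation}
and hence $\E_z\tau\le C(1+|\ln u(z)|)$.

Restarting the chain at its first visit to $\{u\ge e^{-k}\}$, we see that the expected number of such visits before $\tau$ is at most $Ck$. So by \eqref{sum}, there is $C'$ such that $\sum_{i<\tau}\Psi(u(Z_i))\le C'$ with probability at least $\frac34$. If $n\ge B(1+|\ln u(z)|)$ and $B$ is large, then \eqref{tau} shows that $3\tau<n-N$ with probability at least $\frac34$, and in that case $R(Z_\tau)\ge\eta$. Iterating \eqref{Rsub}, we conclude that
\[
R(z)\ge\E_z\left[e^{-\sum_{i<\tau}\Psi(u(Z_i))}R(Z_\tau)\right]\ge\tfrac12\eta e^{-C'}.
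\]
It remains to increase $B$ so that the right-hand side is at least $e^{-B}$.
\end{proof}

For $k\in\N$ let $V_k:=\{(n,x)\in\N\times\R^d:u(n,x)\ge e^{-k}\}$. Iterating Lemma \ref{L.back}, we find integers $N_k$ with $N+k+3\le N_k\le Ck$ such that
\begin{equation}\label{back}
u(n-j,x)\ge e^{-Bj}u(n,x)\qquad\text{if } (n,x)\in V_k,\ \ n>N_k,\ \ 0\le j\le k+3.
\end{equation}

\section{Time-Periodic Media}

We keep the time unit from the previous section. For $\theta\in(0,\theta_0]$, let
\[
\Omega:=\{(n,x)\in\N\times\R^d:\ n>N,\ u(n,x)<\theta\}
\]
be the region ahead of the front. By \eqref{grow2} we have
\begin{align}
(n,x)\in\Omega\ \text{ and }\ N<n'\le n\quad&\Longrightarrow\quad(n',x)\in\Omega,\label{mono}\\
(n,x)\in V_k\quad&\Longrightarrow\quad(n+k,x)\notin\Omega.\label{cross}
\end{align}
Define $w$ recursively in $n\ge0$ by $w:=u$ outside $\Omega$ and $w:=Kw$ on $\Omega$. Then $w\ge u$ by \eqref{step}. From now on, $(Z_i)$ is the Markov chain with
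\[
\E_z\,h(Z_1)=\frac{K(hw)(z)}{w(z)}\qquad\text{for } z\in\Omega,
\]
stopped at the first index $\zeta$ with $Z_\zeta\notin\Omega$. Its time coordinate decreases by $2$ or $3$ at each step, so $\zeta$ is bounded. Theorem \ref{T.main} will follow from the next estimate.

\begin{theorem}\label{T.key}
There is $C_0$, independent of $\theta$, with the following property. If $Z_0=(n_0,x_0)\in\Omega$ and $w\le4u$ at all times $n\le n_0$, then
\[
\E\,\#\{i<\zeta:Z_i\in V_k\}\le C_0k^3\qquad\text{for all } k\in\N.
\]
\end{theorem}

\begin{proof}
All constants below are independent of $\theta$, $k$, and $Z_0$. We evaluate $w$ only at times $n\le n_0$.

\smallskip
{\it Step 1: Flexible steps.} Applying \eqref{harn} to solutions of \eqref{lin} gives $\gamma>0$ such that $P^j\ge2\gamma P$ as kernels for $j=2,3$. Thus
\[
\tfrac12P^j=\gamma P+Q_j\qquad\text{with } Q_j\ge0.
\]
Accordingly, we label each step of the chain. A step of duration $j$ is {\it flexible} if it uses the kernel $\gamma P$, and {\it rigid} if it uses $Q_j$. The probability of a given kind of step from $z=(n,x)$ to $(n-j,dy)$ is its kernel times $w(n-j,y)/w(z)$. Flexible steps of duration $2$ are {\it short} and those of duration $3$ are {\it long}. The point of this splitting is that these two have the same kernel.

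Let $Y_0:=Z_0$. Let $Y_r$ be the position of the chain after its $r$-th flexible step, or $Z_\zeta$ if it stops before making that step. Then $(Y_r)$ is a Markov chain, and we first estimate
\[
F(k):=\sum_{r\ge0}\Prob(Y_r\in\Omega\cap V_k).
\]
Note that $F(k)\le n_0$.

\smallskip
{\it Step 2: A martingale.} Fix $k\in\N$, and let $\kk:=(k,0)$ and $\Omega_k:=\Omega\cap\{n>N_k\}$. Define $\hat Y_r$ like $Y_r$, but for the chain stopped upon leaving $\Omega_k$. Since time decreases along the chain, the events $\{Y_r\in\Omega_k\}$ and $\{\hat Y_r\in\Omega_k\}$ coincide, and $Y_r=\hat Y_r$ on them. Let
\[
q(z):=w(z-\kk),\qquad M:=\frac qw,\qquad\mu:=\tfrac14e^{-Bk},\qquad\hat M:=M+\mu.
\]
If $z\in\Omega_k$, then $z-\kk\in\Omega$ by \eqref{mono}, so $Kq(z)=q(z)$. Hence $M(Z_i)$ is a martingale until the chain leaves $\Omega_k$. From $u\le w\le4u$, \eqref{grow2}, and \eqref{back} we obtain
\begin{equation}\label{Mb}
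M\le4/\theta_0\ \text{ on }\{n>k\}\qquad\text{and}\qquad M\ge\mu\ \text{ on }\Omega_k\cap V_k.
\end{equation}

Let $L\in\N$, to be chosen later. For $z\in\Omega_k$ let
\[
\xi:=\frac{\hat M(\hat Y_L)}{\hat M(z)}\qquad\text{and}\qquad D(z):=\E_z[\xi-1-\ln\xi]+\Prob_z(\hat Y_L\notin\Omega_k),
\]
and let $D:=0$ outside $\Omega_k$. As $\E_z\xi=1$, the first term in $D(z)$ equals $\ln\hat M(z)-\E_z\ln\hat M(\hat Y_L)$. So $\sum_r\E D(\hat Y_r)$ telescopes along each residue class of $r$ modulo $L$. Since $\mu\le\hat M\le5/\theta_0$, this gives
\begin{equation}\label{Dsum}
\sum_{r\ge0}\E D(\hat Y_r)\le L\left(\ln\frac5{\theta_0\mu}+1\right)\le CLk.
\end{equation}
The elementary bounds $\xi-1-\ln\xi\ge\frac16$ for $\xi\le\frac12$, and $\xi\le2(\xi-1-\ln\xi)+2$ for all $\xi>0$, also give
\begin{equation}\label{Duse}
\Prob_z(\xi<\tfrac12)\le6D(z)\qquad\text{and}\qquad\E_z[\xi;\hat Y_L\notin\Omega_k]\le2D(z).
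\end{equation}

\smallskip
{\it Step 3: Deformation of paths.} Let $m:=B+1$ and $\eps:=\frac12m^{-3}$. Fix an integer $\Lambda\ge\max\{4e^B/\eps,\,4/\theta_0\}$ and let $L:=(3\Lambda+3)k^2$. We claim that each $z\in\Omega_k$ satisfies
\begin{equation}\label{claim}
\Prob_z(Y_L\in\Omega_k\cap V_k)\le\eps\,\Prob_z(Y_L\in\Omega\cap V_{mk})+CD(z).
\end{equation}

Let $\Gamma$ be the set of finite paths from $z$ that have exactly $L$ flexible steps and end with a flexible step. A path is specified by the label, duration, and spatial landing point of each of its steps. Let $\mm$ be the measure on $\Gamma$ given by the product of the kernels of these steps. For $\omega\in\Gamma$, let $z_\omega$ be its space-time endpoint and $J=J(\omega)$ its number of long flexible steps. On the paths lying in $\Omega$, the law of the corresponding initial segment of the chain is $w(z_\omega)\,\mm(d\omega)/w(z)$.

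Let $\Gamma_0\subseteq\Gamma$ consist of the paths lying in $\Omega_k$, and $\Gamma_1\subseteq\Gamma$ of those lying in $\Omega+\kk$. Then $\Gamma_0\subseteq\Gamma_1$ by \eqref{mono}. Translating paths by $-\kk$ shows that
\[
\int_{\Gamma_1}q(z_\omega)\,d\mm=w(z-\kk)\,\Prob_{z-\kk}(Y_L\in\Omega)\le q(z),
\]
while the martingale property of $M$ gives
\[
q(z)=\int_{\Gamma_0}q(z_\omega)\,d\mm+w(z)\,\E_z[M(\hat Y_L);\hat Y_L\notin\Omega_k].
\]
Subtracting these and using \eqref{Duse}, we obtain
\begin{equation}\label{excess}
\int_{\Gamma_1\setminus\Gamma_0}q(z_\omega)\,d\mm\le2w(z)\hat M(z)D(z).
\end{equation}

Now let
\[
G:=\{\omega\in\Gamma_0:\ z_\omega\in V_k,\ \hat M(z_\omega)\ge\tfrac12\hat M(z)\}.
\]
By \eqref{Duse}, the left-hand side of \eqref{claim} is at most $\Prob_z(G)+6D(z)$. By \eqref{Mb}, on $G$ we have
\begin{equation}\label{onG}
\mu\le M(z_\omega)\le4/\theta_0\qquad\text{and}\qquad\hat M(z)\le4M(z_\omega).
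\end{equation}
Let $G^+$ be the set of paths obtained from paths in $G$ by turning $k$ long flexible steps into short ones. Let $G^-$ be obtained by turning $k$ short flexible steps into long ones. These operations keep the spatial points, shift each time coordinate by at most $k$ (up for $G^+$ and down for $G^-$), and move the endpoint to $z_\omega\pm\kk$.

Fix all the data of a path except the durations of its flexible steps. The resulting $2^L$ paths have equal weights, and we identify them with their sets of long steps. A family $\mathcal F$ of $J$-element subsets of an $L$-element set has at least $|\mathcal F|\binom L{J-k}/\binom LJ$ subsets of size $J-k$, and at least $|\mathcal F|\binom L{J+k}/\binom LJ$ supersets of size $J+k$. This is the local LYM inequality, proved by counting incident pairs. Hence each $h\ge0$ satisfies
\begin{equation}\label{lym}
\int_{G^\pm}h(z_\omega)\,d\mm\ge\int_G\rho_\pm(J)\,h(z_\omega\pm\kk)\,d\mm,\qquad\text{where }\rho_\pm(J):=\binom L{J\mp k}\Big/\binom LJ.
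\end{equation}

Paths in $G^-$ lie in $\Omega$ by \eqref{mono}, and end in $V_{mk}$ by \eqref{back}. So \eqref{lym} with $h=w$ gives
\begin{equation}\label{minus}
\E_z[\rho_-(J)M(z_\omega);G]\le\Prob_z(Y_L\in\Omega\cap V_{mk}).
\end{equation}
Paths in $G^+$ belong to $\Gamma_1$ by \eqref{mono}, but not to $\Gamma_0$ by \eqref{cross}. Since $q(z_\omega+\kk)=w(z_\omega)$, \eqref{lym} with $h=q$ and \eqref{excess} give $\E_z[\rho_+(J);G]\le2\hat M(z)D(z)$. By \eqref{onG}, this implies
\begin{equation}\label{plus}
\E_z\left[\frac{\rho_+(J)}{M(z_\omega)};G\right]\le8D(z).
\end{equation}
So \eqref{claim} will follow from \eqref{minus} and \eqref{plus} once we show that
\begin{equation}\label{amgm}
\eps\rho_-(J)M(z_\omega)+\frac{\rho_+(J)}{\eps M(z_\omega)}\ge1\qquad\text{on } G.
\end{equation}
If $2k^2\le J\le L-2k^2$, then
\[
\rho_+(J)\rho_-(J)=\prod_{i=1}^k\frac{J-k+i}{J+i}\cdot\frac{L-J-k+i}{L-J+i}\ge\left(1-\frac kJ\right)^k\left(1-\frac k{L-J}\right)^k\ge\frac14,
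\]
and \eqref{amgm} follows from the arithmetic-geometric mean inequality. If $J<2k^2$, then
\[
\rho_-(J)=\prod_{i=1}^k\frac{L-J-k+i}{J+i}\ge\Lambda^k,
\]
so the first term in \eqref{amgm} is at least $\eps\Lambda^k\mu\ge1$. If $J>L-2k^2$, then similarly $\rho_+(J)\ge\Lambda^k$, so the second term is at least $\Lambda^k\theta_0/4\ge1$. This proves \eqref{claim}.

\smallskip
{\it Step 4: Conclusion.} At most $N_k$ of the points $Y_r$ lie in $\Omega\setminus\Omega_k$. Apply \eqref{claim} at $z=Y_{r-L}$ for each $r\ge L$, sum over $r$, and use \eqref{Dsum}. This yields
\[
F(k)\le N_k+L+\eps F(mk)+CLk\le\frac{F(mk)}{2m^3}+Ck^3\qquad\text{for all } k\in\N.
\]
The quantity $F_*:=\sup_kk^{-3}F(k)$ is finite and satisfies $F_*\le\frac12F_*+C$. Hence $F(k)\le Ck^3$.

It remains to count all the steps of the chain. By \eqref{tail}, there is $R$ with $P(x,B_R(x))\ge\frac12$ for all $x$. If $z=(n,x)\in\Omega_k\cap V_k$, then \eqref{harn} and \eqref{back} give
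\[
u(n-2,y)\ge cu(n-3,x)\ge ce^{-3B}u(z)\qquad\text{for } y\in B_R(x).
\]
Since $u\le w\le4u$, the step from $z$ is therefore flexible and lands in $V_{k+k_0}$ with probability at least $c$, where $k_0\in\N$ is a constant. At most one step lands outside $\Omega$, so
\[
c\sum_{i\ge0}\Prob(Z_i\in\Omega_k\cap V_k)\le F(k+k_0)+1\le Ck^3.
\]
At most $N_k$ of the points $Z_i$ lie in $\Omega\setminus\Omega_k$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}]
The bound $u\le\bar u$ follows from \eqref{duh}, \eqref{ubar}, and induction. For the other bound, fix $\theta\in(0,\theta_0]$ so small that $\Psi(\theta)\le\ln2$ and $8C_0S(\theta)\le\ln2$.

We show by induction on $n$ that $w(n,\cdot)\le2u(n,\cdot)$. This is trivial outside $\Omega$. If it holds at all times before $n$, then \eqref{step} gives $w=Kw\le2Ku\le4u$ at the points of $\Omega$ with time $n$. So Theorem \ref{T.key} applies to the chain started from any such point $z$. Also by \eqref{step}, each $z'\in\Omega$ satisfies
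\[
\frac uw(z')\ge e^{-\Psi(u(z'))}\,\E_{z'}\frac uw(Z_1).
\]
We iterate this until the index $\zeta$, at which $u=w$. Jensen's inequality and \eqref{sum} then yield
\[
\frac uw(z)\ge\E_z\exp\Big(-\sum_{i<\zeta}\Psi(u(Z_i))\Big)\ge e^{-8C_0S(\theta)}\ge\frac12,
\]
which completes the induction.

Next let $C_1:=\max\{\theta^{-1},e^{\|a\|N}\}$. Then $\bar u\le C_1u=C_1w$ outside $\Omega$. This follows from \eqref{duh} if $n\le N$, and from $\bar u\le1$ if $u\ge\theta$. On $\Omega$ we have $\bar u\le K\bar u$ by \eqref{ubar}, and $w=Kw$. So induction gives $\bar u\le C_1w\le2C_1u$ at all integer times. Finally, for $t\in[n,n+1]$ we have by \eqref{duh},
\[
\bar u(t,\cdot)\le U(t,n)\bar u(n,\cdot)\le2C_1U(t,n)u(n,\cdot)\le Cu(t,\cdot).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C.main}]
We return to the original time unit. Theorem \ref{T.main} shows that $u$ and $u'$ are both comparable to $\bar u$. Let $t\ge1$. If $u'(t,x)\le\theta_0$, then \eqref{grow} gives $u(t+\tau,x)\ge u'(t,x)$ for all $\tau$ larger than a constant. Otherwise $u(t,x)\ge\theta_0/C$, so the second claim of Lemma \ref{L.growth} gives $u(t+\tau,x)\ge1-\eps$ for all $\tau$ larger than an $\eps$-dependent constant. This proves the first inequality in \eqref{shift}, and the second follows by exchanging $u$ and $u'$. The claim about arrival times follows in the same way from \eqref{main} and Lemma \ref{L.growth}.
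\end{proof}

\section{Counterexamples}

In this section $b=0$ and $\inf a>0$, so \eqref{H} holds and Lemma \ref{L.growth} applies.

The medium in Theorem \ref{T.dini} consists of long stretches on which $a$ slowly decreases. The front then has a leading layer of Airy type, as in \cite{FZ,MZ,NRR}. We choose these stretches so that the equation has self-similar solutions, which reduces the problem to ordinary differential equations.

\begin{proof}[Proof of Theorem \ref{T.dini}]
Let $\psi(u):=1-g(u)/u=\psi_g(u)$, and for $y\ge0$ let
\[
p_\infty(y):=\min\left\{\tfrac15\psi(e^{-y/2}),\,(1+y)^{-3}\right\}.
\]
Then $\int_0^\infty yp_\infty\,dy\le\frac12$. Failure of \eqref{D} means that $\sum_j8^j\psi(e^{-2^{j-1}})=\infty$. This remains true when each term is replaced by its minimum with $1$, so $\int_0^\infty y^2p_\infty\,dy=\infty$.

For $Y>1$ let $p:=p_\infty\chi_{[0,Y]}$, and let $\varphi''=p\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$. Convexity gives $y\le\varphi\le y\varphi'$, so Gronwall's inequality yields $\alpha:=\varphi'(Y)\in[1,\sqrt e\,]$. For $y\ge Y$ we have $\varphi(y)=\alpha(y-\Delta)$, where
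\[
\Delta:=Y-\frac{\varphi(Y)}\alpha=\frac1\alpha\int_0^Yyp\varphi\,dy.
\]
Thus $\Delta\le Y/2$, and $\Delta\to\infty$ as $Y\to\infty$. We fix a large $Y$ and then a large $X$, depending on $Y$.

\smallskip
{\it Step 1: Self-similar profiles.} For any $t_0>0$, the function $\Phi(x^2/(4t+t_0))$ solves $u_t=u_{xx}+X^2x^{-2}h(u)$ on $x>0$ precisely when
\begin{equation}\label{ode}
\Phi''+\left(1+\frac1{2s}\right)\Phi'+\frac{X^2}{4s^2}\,h(\Phi)=0.
\end{equation}
The same correspondence holds for sub- and supersolutions. When $h(u)=u$, the substitution $\Phi=s^{-1/4}e^{-s/2}W$ turns \eqref{ode} into
\[
W''+QW=0,\qquad Q(s):=\frac{X^2+\frac34}{4s^2}-\frac1{4s}-\frac14.
\]
We have $Q<0$ on $[X,\infty)$, so there is a solution $W$ that is positive and decreasing there. On $[X/2,X]$ we have $Q\ge(X-s-1)/(2X)$. By Sturm's comparison theorem, the largest zero $s_1$ of $W$ therefore lies in $[X-CX^{1/3},X)$. We normalize $W'(s_1)=1$.

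As $X\to\infty$, we have $Q\to0$ uniformly within any bounded distance of $s_1$, so $W(s_1+y)\to y$ in $C^1_{\rm loc}$. On $[s_1,X]$ we have $W''\le\omega^2W$ with $\omega:=(2X)^{-1/2}$, so $W(s_1+y)/\sinh(\omega y)$ is non-increasing there. Since $W$ decreases on $[X,\infty)$, it follows that for large $X$,
\begin{equation}\label{W}
W(s_1+y)\le2y\quad\text{and}\quad y^{-2}W(s_1+y)\text{ is non-increasing}\qquad\text{on }\{y>0\}.
\end{equation}
Let
\[
\Phi_-(s):=\tfrac14(s_1/s)^{1/4}e^{-(s-s_1)/2}\,W(s)\,\chi_{[s_1,\infty)}(s).
\]
Then $\Phi_-\le\frac12$ by \eqref{W}, so $\Phi_-$ is a subsolution to \eqref{ode} with $h(u)=\min\{u,1-u\}$. Also $\Phi_-(s_1+1)\ge\frac18$ for large $X$.

Next let $s_0:=s_1-\Delta$. Let $\bar W$ be the solution of $\bar W''+(Q(s)-p(s-s_0))\bar W=0$ on $[s_0,\infty)$ that equals $\alpha W$ on $[s_0+Y,\infty)$. As $X\to\infty$, we have $\bar W(s_0+y)\to\varphi(y)$ uniformly on $[0,Y]$. So for large $X$,
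\begin{equation}\label{Wbar}
\tfrac12y\le\bar W(s_0+y)\le4y\ \text{ on }[1,Y]\qquad\text{and}\qquad\bar W(s_0+y)\ge\tfrac14W(s_1+y)\ \text{ on }[1,\infty),
\end{equation}
where the second claim uses \eqref{W} and $\Delta\le Y/2$. Let $\Phi_+:=1$ on $(0,s_0+1)$ and
\[
\Phi_+(s):=\min\left\{1,\ 8(s_0/s)^{1/4}e^{-(s-s_0)/2}\,\bar W(s)\right\}\qquad\text{for } s\ge s_0+1.
\]
By \eqref{Wbar}, $\Phi_+=1$ near $s_0+1$, and $\Phi_+(s_0+y)\ge e^{-y/2}$ for $y\in[1,Y]$. On this range $X^2/(4s^2)\ge\frac15$ for large $X$, so
\[
p(s-s_0)\le\frac{X^2}{4s^2}\,\psi(\Phi_+(s))\qquad\text{wherever }\Phi_+<1.
\]
Hence $\Phi_+$ is a supersolution to \eqref{ode} with $h=g$. In particular $(s^{1/2}e^s\Phi_+')'\le0$, so $\Phi_+$ is non-increasing. Finally, \eqref{Wbar} gives
\begin{equation}\label{order}
\Phi_+(s-\Delta)\ge\Phi_-(s)\quad\text{for } s\ge s_1,\qquad\text{and}\qquad\Phi_+(s_0+\tfrac14\Delta)\le8\Delta e^{-\Delta/8}\le\tfrac14,
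\end{equation}
the latter because $Y$ is large.

\smallskip
{\it Step 2: One stretch of the medium.} For $x>0$ let
\[
u_-(t,x):=\Phi_-\left(\frac{x^2}{4t+X}\right)\qquad\text{and}\qquad u_+(t,x):=\Phi_+\left(\frac{x^2}{4t+X+2\Delta}\right).
\]
These equal $0$ and $1$, respectively, for $0<x\le X/2$, and we extend them by these values to $x\le0$. If $s\ge s_1$, then $sX/(X+2\Delta)\le s-\Delta$, so $u_-(0,\cdot)\le u_+(0,\cdot)$ by \eqref{order}.

Let $t_*:=\frac34X$ and $x_*:=2\sqrt{X(s_1+1)}\le3X$. Then $u_-(t_*,x_*)\ge\frac18$. For $t\le t_*+\frac14\Delta$, the argument of $\Phi_+$ in $u_+(t,x_*)$ is at least
\[
\frac{4X(s_1+1)}{4X+3\Delta}\ge s_1-\frac34\Delta=s_0+\frac14\Delta,
\]
so $u_+(t,x_*)\le\frac14$ by \eqref{order}.

Let $\ell\ge1$ be a Lipschitz constant for $g$, extend both reactions by zero outside $[0,1]$, and let $H:=4\ell+5$. Suppose that $0<a\le4$ on $\R$, and that
\begin{equation}\label{block}
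a(x)=X^2x^{-2}\qquad\text{and}\qquad u_0=u_-(0,\cdot)\qquad\text{on }[X/2,HX].
\end{equation}
The function $\eta:=e^{(4\ell+1)t+x-HX}$ satisfies $\eta_t-\eta_{xx}=4\ell\eta$, and $\eta\ge1$ at $x=HX$. So the comparison principle on $\{x<HX\}$ gives $u\le u_++\eta$ and $u'\ge u_--\eta$. Since $\eta(t,x_*)\le e^{-X}$ for $t\le X$, we obtain
\[
T_{1/2}[u](x_*)\ge t_*+\tfrac14\Delta\qquad\text{and}\qquad u'(t_*,x_*)\ge\tfrac19.
\]

\smallskip
{\it Step 3: Conclusion.} Take $Y_j\to\infty$ and corresponding $X_j$ with $X_{j+1}\ge4HX_j$. Choose a smooth $a:\R\to[H^{-2},4]$ and a datum $u_0$ that satisfy \eqref{block} for each $j$. By Lemma \ref{L.growth}, $T_{1/2}[u'](x_{*,j})\le t_{*,j}+C$ with $C$ independent of $j$. The arrival times at $x_{*,j}$ thus differ by at least $\frac14\Delta_j-C$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.time}]
In the variable $z:=x-\frac52t$, the linearized equation becomes $\mathcal Pv=0$, where
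\[
\mathcal P:=\partial_t-\partial_{zz}-\tfrac52\partial_z-a.
\]
It has the decreasing steady state $\phi(z):=e^{-5z/4}\sech(\frac34z)$. We have $\phi(z)\le2e^{-z/2}$ on $\R$ and $\phi(z)\ge e^{-z/2}$ for $z\le0$. Let $u_0:=\frac12\min\{\phi,1\}$.

To bound $u$, let $\eps:=\frac1{100}$ and $\rho:=(1+\eps(t-3z)_+)^{-1}$. Where $t>3z$, we have
\[
\mathcal P(\phi\rho)=\eps\phi\rho^2\left(\tfrac92\tanh(\tfrac34z)-1-18\eps\rho\right).
\]
This is non-negative for $z\ge1$. For $z\le1$ it is at least $-6\eps\phi\rho^2\ge-a(\phi\rho)^2$, because $\phi(z)\ge\phi(1)>\frac15$. Where $t<3z$ we have $\mathcal P(\phi\rho)=0$, and the kink along $t=3z$ is concave. So $\phi\rho$ is a supersolution for the logistic reaction. It exceeds $u_0$ at $t=0$, and hence
\begin{equation}\label{logistic}
u\le\frac{2e^{-z/2}}{1+\eps(t-3z)_+}.
\end{equation}

To bound $u'$, take a large $D$, let $\kappa:=\sech(\frac34D)$, and define
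\[
v:=\tfrac14e^{-D/2}e^{-2\kappa t}e^{-5z/4}\left(\sech(\tfrac34z)-\kappa\right)_+.
\]
On the set $\{|z|<D\}$ where $v>0$, the function $\mathcal Pv$ is a positive multiple of
\[
-2\left(\sech(\tfrac34z)-\kappa\right)+\tfrac9{16}\left(2\sech^2(\tfrac34z)-1\right),
\]
which is negative when $\kappa\le\frac14$. Moreover, $v\le u_0\le\frac12$ as functions of $z$. So $v$ is a subsolution for the reaction $a\min\{u,1-u\}$, and $u'\ge v$.

Let $t_D:=1/\kappa\ge\frac12e^{3D/4}$ and $x_D:=\frac52t_D-D+1$. The value of $v$ at time $t_D$ and at $z=1-D$ is bounded below independently of $D$. So Lemma \ref{L.growth} gives $T_{1/2}[u'](x_D)\le t_D+C$.

On the other hand, if $t\le t_D+\frac1{10}D$, then $z:=x_D-\frac52t\ge-\frac54D$. If also $z\le\frac1{10}t_D$, then $t-3z\ge\frac12t_D$ for large $D$, and \eqref{logistic} gives $u(t,x_D)\le Ce^{-D/8}$. If instead $z\ge\frac1{10}t_D$, then \eqref{logistic} gives $u(t,x_D)\le2e^{-t_D/20}$. Hence $T_{1/2}[u](x_D)\ge t_D+\frac1{10}D$ for large $D$. The points $x_D$ cover a half-line and $D/\ln x_D\to\frac43$, so the theorem follows.
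\end{proof}

\begin{thebibliography}{99}

\bibitem{BBP} J. Berestycki, \'E. Brunet, and S. Penington, {\it Global existence for a free boundary problem of Fisher--KPP type}, Nonlinearity {\bf 32} (2019).

\bibitem{BH} E. Bouin and C. Henderson, {\it The Bramson delay in a Fisher--KPP equation with log-singular non-linearity}, Nonlinear Anal. {\bf 213} (2021); arXiv:2009.00698.

\bibitem{Bra} M. Bramson, {\it Convergence of solutions of the Kolmogorov equation to travelling waves}, Mem. Amer. Math. Soc. {\bf 44} (1983).

\bibitem{DS} A. Drewitz and L. Schmitz, {\it Invariance principles and log-distance of F-KPP fronts in a random medium}, Arch. Ration. Mech. Anal. {\bf 246} (2022); arXiv:2102.01047.

\bibitem{ES} L. C. Evans and P. E. Souganidis, {\it A PDE approach to geometric optics for certain semilinear parabolic equations}, Indiana Univ. Math. J. {\bf 38} (1989).

\bibitem{FZ} M. Fang and O. Zeitouni, {\it Slowdown for time inhomogeneous branching Brownian motion}, J. Stat. Phys. {\bf 149} (2012).

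\bibitem{Fisher} R. A. Fisher, {\it The wave of advance of advantageous genes}, Ann. Eugenics {\bf 7} (1937).

\bibitem{Fre} M. Freidlin, {\it Functional Integration and Partial Differential Equations}, Princeton University Press, 1985.

\bibitem{Gar} J. G\"artner, {\it Location of wave fronts for the multi-dimensional K-P-P equation and Brownian first exit densities}, Math. Nachr. {\bf 105} (1982).

\bibitem{GGM} T. Giletti, L. Girardin, and H. Matano, {\it Spreading properties of the Fisher--KPP equation when the intrinsic growth rate is maximal in a moving patch of bounded size}, preprint, 2024.

\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre, and L. Ryzhik, {\it The logarithmic delay of KPP fronts in a periodic medium}, J. Eur. Math. Soc. {\bf 18} (2016).

\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovskii, and N. S. Piskunov, {\it \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique}, Bull. Moscow State Univ. Ser. A {\bf 1} (1937).

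\bibitem{KS} N. V. Krylov and M. V. Safonov, {\it A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR-Izv. {\bf 16} (1981).

\bibitem{LW} K.-Y. Lam and C.-H. Wu, {\it On the logarithmic correction of transition fronts in shifting environments}, arXiv:2509.11521.

\bibitem{Lie} G. M. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{MZ} P. Maillard and O. Zeitouni, {\it Slowdown in branching Brownian motion with inhomogeneous variance}, Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 52} (2016).

\bibitem{NRR} J. Nolen, J.-M. Roquejoffre, and L. Ryzhik, {\it Power-like delay in time inhomogeneous Fisher-KPP equations}, Comm. Partial Differential Equations {\bf 40} (2015).

\bibitem{NRRZ} J. Nolen, J.-M. Roquejoffre, L. Ryzhik, and A. Zlato\v s, {\it Existence and non-existence of Fisher-KPP transition fronts}, Arch. Ration. Mech. Anal. {\bf 203} (2012).

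\bibitem{Num} E. Nummelin, {\it A splitting technique for Harris recurrent Markov chains}, Z. Wahrsch. Verw. Gebiete {\bf 43} (1978).

\bibitem{Pfi} C.-E. Pfister, {\it On the symmetry of the Gibbs states in two dimensional lattice systems}, Comm. Math. Phys. {\bf 79} (1981).

\bibitem{Sha} B. Shabani, {\it Logarithmic Bramson correction for multi-dimensional periodic Fisher-KPP equations}, arXiv:1910.08178.

\bibitem{ZlaFronts} A. Zlato\v s, {\it Transition fronts in inhomogeneous Fisher-KPP reaction-diffusion equations}, J. Math. Pures Appl. {\bf 98} (2012).

\bibitem{Zla} A. Zlato\v s, {\it Virtual linearity for KPP reaction-diffusion equations}, arXiv preprint, 2022.

\end{thebibliography}

\end{document}
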